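\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\bX}{\overline{\mathbb X}}
\newcommand{\sN}{\mathsf N}
\newcommand{\I}{\mathbf 1}
\newcommand{\lip}{\mathrm{Lip}_\rho}
\newcommand{\Var}{\mathrm{Var}}

\title{Poisson process approximation in matching distances:\\
optimal Stein factors on every metric space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Poisson process approximation in the Wasserstein distance whose cost
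is that of an optimal matching of the points. For every bounded ground metric
and every finite intensity measure, we determine the Stein factor of this
problem up to absolute constants: it is the integral, over all radii, of the
inverse square root of the intensity of a ball. On the $D$-dimensional cube with
uniform intensity of total mass $\Lambda$, it has order $\Lambda^{-1/2}$,
$\Lambda^{-1/2}\log\Lambda$ and $\Lambda^{-1/D}$ for $D=1$, $D=2$ and $D\geq3$.
The classical bounds for arbitrary Palm couplings improve by this factor. We
also prove that, in every such space, the distance from a Bernoulli process with
success probability $p$ to the Poisson process is, up to absolute constants, $p$
times the expected cost of matching two independent copies. Finally, we answer a
question of Pianoforte and Turin by showing that their distance $d_\pi$ is
equivalent to the Kantorovich--Rubinstein distance. The results are applied to
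sums of $m$-dependent Bernoulli vectors, stationary point processes and point
processes of $U$-statistic structure.
\end{abstract}

\section{Introduction and main results}

Let $(\bX,\rho)$ be a bounded, complete and separable metric space with a
distinguished point $\partial$, and put $\X=\bX\setminus\{\partial\}$. We regard
a point located at $\partial$ as absent. Accordingly, we set $\delta_\partial=0$
and call $\kappa(x)=\rho(x,\partial)$ the cost of creating or deleting a point
at $x$. For a finite signed measure $Q$ on $\X$, write $Q(f)=\int f\,dQ$ and
\[
 \|Q\|_\rho=\sup\big\{Q(f)\,:\,f:\bX\to\R\text{ is $1$-Lipschitz},\ f(\partial)=0\big\}.
\]
If $\omega,\omega'$ belong to the set $\sN$ of finite counting measures on $\X$,
then $\|\omega-\omega'\|_\rho$ is the cost of the cheapest matching of their
points, where both configurations may be padded with copies of $\partial$; see
\cite{FG,MSM} for metrics of this type. The first aim of this paper is to bound
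the \emph{matching distance}
\begin{equation}\label{eq:drho}
 d_\rho(\xi,\eta)=\inf\E\|\xi-\eta\|_\rho=\sup_{h\in\lip}\big|\E[h(\xi)]-\E[h(\eta)]\big|
\end{equation}
between a point process $\xi$ with finite intensity measure and a Poisson
process $\eta$. The infimum is over all couplings, and $\lip$ is the set of
functions $h:\sN\to\R$ such that
\[
 |h(\omega+\delta_x)-h(\omega+\delta_y)|\leq\rho(x,y),\qquad\omega\in\sN,\ x,y\in\bX.
\]
The second equality in \eqref{eq:drho} is Kantorovich--Rubinstein duality
\cite[Theorem 11.8.2]{DudleyBook}. Up to constant factors, $\lip$ contains
linear statistics of Lipschitz functions, matching costs and, if $\kappa$ is
constant, the length of the shortest tour through the points.

Stein's method bounds the error of Poisson process approximation by the cost of
coupling $\xi$ with its Palm version, multiplied by a Stein factor
\cite{Barbour88,BB,CX}. When points may only be created and deleted, the factor
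is a constant. This is the case for the Kantorovich--Rubinstein distance
\cite{DJS,DST,DV} and for the distance $d_\pi$ of Pianoforte and Turin \cite{PT}.
When points may also be moved, the known factors have order
$\Lambda^{-1}\log\Lambda$ or $\Lambda^{-1}$, where $\Lambda$ is the total
intensity \cite{BB,BrX95,BrX01,SX}. That gain comes from dividing the matching
cost by the number of points, and it does not depend on $\rho$. On the other
hand, if $\X$ is a single point, there is a factor $\Lambda^{-1/2}$ without any
normalization \cite{BaX}. We identify what becomes of this factor on a general
space.

Throughout, $\eta$ is a Poisson process on $\X$ with intensity measure $\lambda$
and $\Lambda=\lambda(\X)\in(0,\infty)$. With $B(x,r)$ denoting the closed ball in
$\X$, define
\begin{equation}\label{eq:s}
 s(x)=s_\lambda(x)=\int_0^{\kappa(x)}\frac{dr}{\sqrt{1\vee\lambda(B(x,r))}},\qquad x\in\bX.
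\end{equation}

\begin{theorem}\label{theo:1}
Let $\xi$ be a point process on $\X$ with finite intensity measure. On the same
probability space, let $X$ be independent of $\xi$ with law $\lambda/\Lambda$,
let $\xi^*$ be a finite point process, and let $Q$ be a random signed measure
with $\E|Q|(\X)<\infty$. Suppose that
\begin{equation}\label{eq:palm}
 \E\int u(x,\xi-\delta_x)\,\xi(dx)=\Lambda\,\E[u(X,\xi^*)]+\E\int u(x,\xi)\,Q(dx)
\end{equation}
for all bounded measurable $u:\X\times\sN\to\R$. Then
\begin{equation}\label{eq:main}
 d_\rho(\xi,\eta)\leq\E\|Q\|_\rho+47\,\Lambda\,\E\int\sqrt{s(X)s(y)}\;|\xi^*-\xi|(dy).
\end{equation}
\end{theorem}

For $Q=0$, Equation \eqref{eq:palm} says that $\xi$ has intensity $\lambda$ and
that $\xi^*$ is a reduced Palm version of $\xi$ at $X$. Such a coupling always
exists, so the theorem puts no restriction on the dependence in $\xi$. The idea
of allowing an error term next to the coupling is taken from \cite{PT}. If $\xi$
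has Papangelou intensity $c$ with respect to $\lambda$, we may take $\xi^*=\xi$
and obtain
\[
 d_\rho(\xi,\eta)\leq\E\big\|(c(\cdot,\xi)-1)\lambda\big\|_\rho .
\]
In contrast to the $L^1$-bounds in \cite{DV,PT}, this lets errors of opposite
sign at nearby locations cancel.

The main example is $\X=[0,1]^D$ with the maximum distance and $\kappa\equiv1$.
If $\lambda$ is uniform and $\Lambda\geq1$, then $s(x)$ is bounded by, and has
the same order as,
\begin{equation}\label{eq:gamma}
 \gamma_D(\Lambda)=\int_0^1\frac{dr}{\sqrt{1\vee\Lambda r^D}}\leq
 \begin{cases}
 2\Lambda^{-1/2},&D=1,\\
 \Lambda^{-1/2}\big(1+\tfrac12\log\Lambda\big),&D=2,\\
 3\Lambda^{-1/D},&D\geq3.
 \end{cases}
\end{equation}
On the line, the whole process is therefore approximated with a factor of the
same order as its total count. To compare with normalized distances, let
$\kappa\equiv1$ and $\rho\leq1$. The distance $\bar d_2$ of Schuhmacher and Xia
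\cite{SX} is based on the cost
$\|\omega-\omega'\|_\rho/(\omega(\X)\vee\omega'(\X))\leq1$. Since
$\P(\eta(\X)<\Lambda/2)\leq e^{-\Lambda/8}$, we have
\[
 \bar d_2(\xi,\eta)\leq2\Lambda^{-1}d_\rho(\xi,\eta)+e^{-\Lambda/8}.
\]
Up to an exponentially small term, Theorem~\ref{theo:1} thus replaces the factor
$\Lambda^{-1}$ of \cite{SX} by $\Lambda^{-1}\gamma_D(\Lambda)$ on the cube.

The function $s$ is the true Stein factor, on every space and at every point. To
state this, write $\Delta_xh(\omega)=h(\omega+\delta_x)-h(\omega)$ and
$\Delta^2_{x,y}=\Delta_x\Delta_y$. For $t\in[0,1]$, let $t\circ\omega$ be the
thinning of $\omega$ with retention probability $t$, let $\eta_{1-t}$ be an
independent Poisson process with intensity $(1-t)\lambda$, and put
\[
 P_th(\omega)=\E[h(t\circ\omega+\eta_{1-t})],\qquad
 u_h(x,\omega)=\int_0^1P_t\Delta_xh(\omega)\,dt .
\]
Up to sign, $u_h$ is the first difference of Barbour's solution \cite{Barbour88}
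of the Stein equation. Difference operators act on its second argument.

\begin{theorem}\label{theo:2}
For all $h\in\lip$, $\omega\in\sN$ and $x,y\in\X$,
\begin{equation}\label{eq:factor}
 |\Delta_yu_h(x,\omega)|\leq47\sqrt{s(x)s(y)}.
\end{equation}
Conversely, for each $x\in\X$ there is $h\in\lip$ with
$\E[\Delta_xu_h(x,\eta)]\geq s(x)/16$.
\end{theorem}

No doubling or other regularity is assumed of $\rho$ or $\lambda$. The lower
bound holds at a typical configuration, and Remark~\ref{rem:sharp} turns it into
point processes for which \eqref{eq:main} is attained up to an absolute constant.

Our second contribution concerns independent rare points. For their total count,
Barbour and Hall \cite{BH} found the exact order of the error in total variation.
The next theorem is a result of this kind for the whole process in an arbitrary
ground metric.

\begin{theorem}\label{theo:3}
Let $Y_1,\dots,Y_n$ be independent random elements of $\bX$ with
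$p_k=\P(Y_k\neq\partial)\in(0,1/2]$. Let $\xi=\sum_k\delta_{Y_k}$ have intensity
measure $\lambda$, let $\xi'$ be an independent copy of $\xi$, and put
$M=\E\|\xi-\xi'\|_\rho$. Then
\[
 d_\rho(\xi,\eta)\leq2M\max_kp_k .
\]
If $Y_k\in\{x_k,\partial\}$ for deterministic $x_1,\dots,x_n\in\X$, not
necessarily distinct, then also
\[
 d_\rho(\xi,\eta)\geq\tfrac1{16}M\min_kp_k .
\]
\end{theorem}

For a Bernoulli process with success probability $p$, the distance thus lies
between $pM/16$ and $2pM$, whatever the metric space and the sites may be. For
example, on a regular grid in $[0,1]^D$ with $p$ small and $\Lambda\geq2$, it has
order
\begin{equation}\label{eq:grid}
 p\sqrt\Lambda\quad(D=1),\qquad p\sqrt{\Lambda\log\Lambda}\quad(D=2),\qquad
 p\Lambda^{1-1/D}\quad(D\geq3);
\end{equation}
see Remark~\ref{rem:grid}. The grid in $[0,1]$ was treated by a direct coupling
in \cite[Section 4.2]{SX}.

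We finally turn to the case in which points cannot be moved. Pianoforte and
Turin \cite{PT} define
\[
 d_\pi(\xi,\zeta)=\sup d_W\big((\xi(A_1),\dots,\xi(A_d)),(\zeta(A_1),\dots,\zeta(A_d))\big),
\]
where the supremum is over all $d$ and all disjoint measurable $A_1,\dots,A_d$,
and $d_W$ is the Wasserstein distance for the $1$-norm. Let $d_{KR}$ be the
optimal transport cost for $\sup_A|\omega(A)-\omega'(A)|$, as in \cite{DST}. They
prove $d_\pi\leq2d_{KR}$ on locally compact second countable Hausdorff spaces and
ask whether the two distances are equivalent. The answer is positive.

\begin{theorem}\label{theo:4}
Let $\xi$ and $\zeta$ be point processes with finite intensity measure on a
Polish space $\X$. Then $d_\pi(\xi,\zeta)$ is the minimum of
$\E|\xi-\zeta|(\X)$ over all couplings. In particular,
\[
 d_{KR}(\xi,\zeta)\leq d_\pi(\xi,\zeta)\leq2d_{KR}(\xi,\zeta).
\]
\end{theorem}

Subsections~\ref{sec:dep}, \ref{sec:stat} and \ref{sec:U} apply
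Theorem~\ref{theo:1} to locally dependent Bernoulli vectors, to stationary
processes in arbitrarily large windows and to $U$-statistics. For the short edges
of a random geometric graph we obtain the exact order of the error in every
dimension $D\neq2$. For $D=2$, a logarithmic gap remains in that example.

The proof of \eqref{eq:factor} uses two ways of controlling an added point: it
can be moved at a cost given by $\rho$, or spread over a ball and hidden among
the Poisson points there. We use one for $x$ and the other for $y$, and alternate
them across all scales. Summation over scales goes back to Dudley's work on
empirical measures \cite{Dudley69}; discretization at a single scale was combined
with Stein's method in \cite{XZ}. The lower bound in Theorem~\ref{theo:3} comes
from comparing two symmetrizations that coincide for a Poisson process. All four
theorems are proved in Section~\ref{sec:proofs}, and
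Section~\ref{sec:applications} contains the applications.

\section{Proofs of the main results}\label{sec:proofs}

We use the Mecke formula and the marking and superposition theorems for Poisson
processes; see \cite[Chapters 3--5]{LP}. The first lemma is the generator
approach of \cite{Barbour88,BB} in the form that we need.

\begin{lemma}\label{lem:stein}
Let $h\in\lip$ and $\omega\in\sN$. The function $u_h(\cdot,\omega)$ is
$1$-Lipschitz on $\bX$ and vanishes at $\partial$. Moreover,
\begin{align}
 h(\omega)-\E[h(\eta)]&=\int u_h(x,\omega-\delta_x)\,\omega(dx)-\int u_h(x,\omega)\,\lambda(dx),
 \label{eq:stein}\\
 \Delta_yu_h(x,\omega)&=\int_0^1t\,P_t\Delta^2_{x,y}h(\omega)\,dt.\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
The first claim holds for $x\mapsto\Delta_xh(\omega)$ and is preserved by
averaging. Since $h$ grows at most linearly, the explicit formula for
$P_th(\omega)$ may be differentiated term by term. Differentiating in the
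retention probability of each point and in the Poisson intensity gives
\[
 \frac{d}{dt}P_th(\omega)=\int P_t\Delta_xh(\omega-\delta_x)\,\omega(dx)
 -\int P_t\Delta_xh(\omega)\,\lambda(dx).
\]
As $P_1h=h$ and $P_0h=\E[h(\eta)]$, this integrates to \eqref{eq:stein}. An added
point survives the thinning with probability $t$. Hence
$\Delta_yP_t=tP_t\Delta_y$, which gives \eqref{eq:second}.
\end{proof}

The next proposition is the key estimate.

\begin{proposition}\label{prop:chain}
Let $\zeta$ be a Poisson process on $\X$ with finite intensity measure $\mu$. For
$h\in\lip$ and $x,y\in\X$,
\[
 \big|\E[\Delta^2_{x,y}h(\zeta)]\big|\leq\frac{24}{\log2}\sqrt{s_\mu(x)s_\mu(y)}.
\]
\end{proposition}

\begin{proof}
For a finite signed measure $a$ on $\bX$ and another one $b$, define the
symmetric bilinear form
\[
 \Phi(a,b)=\iint\E[h(\zeta+\delta_v+\delta_w)]\,a(dv)\,b(dw).
\]
We write $e_v$ for the unit mass at $v\in\bX$, including $v=\partial$. Then the
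quantity to be bounded is $\Phi(e_x-e_\partial,e_y-e_\partial)$. For $r\geq0$,
put
\[
 \beta_x(r)=\frac{\I\{r<\kappa(x)\}}{\sqrt{1\vee\mu(B(x,r))}} .
\]
This function is nonincreasing and right-continuous, and its integral is
$s_\mu(x)$. Define a probability measure on $\bX$ by
\[
 a_{x,r}=\begin{cases}
 e_x,&r<\kappa(x)\text{ and }\mu(B(x,r))\leq1,\\
 \mu(\,\cdot\cap B(x,r))/\mu(B(x,r)),&r<\kappa(x)\text{ and }\mu(B(x,r))>1,\\
 e_\partial,&r\geq\kappa(x).
 \end{cases}
\]
In each case it is carried by points within distance $r$ of $x$.

\emph{Step 1: moving one point and hiding the other.} The function
\[
 G(\omega)=\int\big(h(\omega+\delta_x)-h(\omega+\delta_v)\big)\,a_{x,r}(dv)
\]
satisfies $|G|\leq r$, and $\Phi(e_x-a_{x,r},b)=\int\E[G(\zeta+\delta_w)]\,b(dw)$.
We claim that, for every $q\geq0$,
\[
 \Big|\int\E[G(\zeta+\delta_w)]\,a_{y,q}(dw)-\E[G(\zeta)]\Big|\leq2r\beta_y(q).
\]
In the first case of the definition of $a_{y,q}$ we have $\beta_y(q)=1$, and in
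the third case the left-hand side vanishes. In the second case, let $B=B(y,q)$.
By the Mecke formula, the left-hand side equals
$|\E[G(\zeta)(\zeta(B)/\mu(B)-1)]|$, which is at most $r\mu(B)^{-1/2}$. This
proves the claim. It follows that
\begin{equation}\label{eq:movehide}
 \big|\Phi(e_x-a_{x,r},\,a_{y,q}-a_{y,q'})\big|\leq4r\beta_y(q),\qquad q\leq q',
\end{equation}
and likewise with $x$ and $y$ interchanged.

\emph{Step 2: choice of scales.} For $t>0$, let
$R_x(t)=\min\{r\geq0:r\geq t\beta_x(r)\}$. The minimum exists by
right-continuity. The function $R_x$ is nondecreasing, and
\begin{equation}\label{eq:R}
 \beta_x(R_x(t))\leq R_x(t)/t,\qquad R_x(t)\leq t,\qquad R_x(2t)\leq2R_x(t).
\end{equation}
Since $\mu$ is finite, $R_x(t)=\kappa(x)$ for all large $t$. Furthermore,
$R_x(t)>r$ if and only if $t\beta_x(r)>r$. Fubini's theorem therefore gives
\begin{equation}\label{eq:R2}
 \int_0^\infty\frac{R_x(t)^2}{t^2}\,dt
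 =\int_0^{\kappa(x)}2r\int_{r/\beta_x(r)}^\infty\frac{dt}{t^2}\,dr=2s_\mu(x).
\end{equation}

\emph{Step 3: summation.} Put $A_t=e_x-a_{x,R_x(t)}$, $B_t=e_y-a_{y,R_y(t)}$ and
$\Psi(t)=\Phi(A_t,B_t)$. The bound $|G|\leq r$ shows that $|\Psi(t)|\leq2t$, while
$\Psi(t)=\E[\Delta^2_{x,y}h(\zeta)]$ for large $t$. By \eqref{eq:movehide} and
\eqref{eq:R},
\begin{align*}
 |\Psi(2t)-\Psi(t)|&\leq|\Phi(A_{2t},B_{2t}-B_t)|+|\Phi(A_{2t}-A_t,B_t)|\\
 &\leq4R_x(2t)\frac{R_y(t)}t+4R_y(t)\frac{R_x(t)}t\leq12\,\frac{R_x(t)R_y(t)}t .
\end{align*}
Sum this over $t=2^j\tau$, $j\in\Z$, and integrate over $\tau\in[1,2]$ with
respect to $d\tau/\tau$. We obtain
\[
 \log2\;\big|\E[\Delta^2_{x,y}h(\zeta)]\big|\leq12\int_0^\infty\frac{R_x(t)R_y(t)}{t^2}\,dt .
\]
The Cauchy--Schwarz inequality and \eqref{eq:R2} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:2}]
Condition on $t\circ\omega$ and apply Proposition~\ref{prop:chain} to
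$h(t\circ\omega+\cdot)$ with $\mu=(1-t)\lambda$. Since
$s_\mu\leq(1-t)^{-1/2}s$, Equation \eqref{eq:second} yields
\[
 |\Delta_yu_h(x,\omega)|\leq\frac{24}{\log2}\sqrt{s(x)s(y)}\int_0^1\frac{t\,dt}{\sqrt{1-t}}
 =\frac{32}{\log2}\sqrt{s(x)s(y)},
\]
and $32/\log2<47$.

For the lower bound, fix $x\in\X$. For $j\geq1$, put $r_j=2^{-j}\kappa(x)$,
$m_j=1\vee\lambda(B(x,r_j))$, $\sigma_j=r_j\sqrt{m_j}/2$ and
\[
 \psi_j(z)=\min\big\{r_j/2,\ (r_j-\rho(x,z))_+\big\},\qquad z\in\bX.
\]
Thus $\psi_j(z)$ is the length of $[r_j/2,r_j]\cap[\rho(x,z),\infty)$. These
intervals do not overlap, so
\begin{equation}\label{eq:ramps}
 \sum_{j\geq1}|\psi_j(z)-\psi_j(z')|\leq|\rho(x,z)-\rho(x,z')|\leq\rho(z,z').
\end{equation}
Also $\psi_j(\partial)=0$. Let $\phi_j:\R\to\R$ be the convex function with
$\phi_j(0)=0$ whose derivative increases linearly from $-1$ to $1$ on
$[\lambda(\psi_j)-2\sigma_j,\lambda(\psi_j)+4\sigma_j]$ and is constant on either
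side of this interval. The series
\[
 h(\omega)=\sum_{j\geq1}\phi_j(\omega(\psi_j))
\]
converges absolutely, and $h\in\lip$ by \eqref{eq:ramps}.

By convexity, each term contributes a nonnegative amount to
$\Delta^2_{x,x}h$. Because $2\psi_j(x)=r_j\leq2\sigma_j$, the $j$th term
contributes $(r_j/2)^2/(3\sigma_j)$ whenever
$|\omega(\psi_j)-\lambda(\psi_j)|\leq2\sigma_j$. For $\omega=\eta$, this has
probability at least $3/4$, since $\Var(\eta(\psi_j))\leq\sigma_j^2$. Hence
\begin{equation}\label{eq:lower}
 \E[\Delta^2_{x,x}h(\eta)]\geq\frac18\sum_{j\geq1}\frac{r_j}{\sqrt{m_j}}
 \geq\frac18\sum_{j\geq1}\int_{r_j}^{2r_j}\frac{dr}{\sqrt{1\vee\lambda(B(x,r))}}=\frac{s(x)}8 .
\end{equation}
Finally, $t\circ\eta+\eta_{1-t}$ has the law of $\eta$. So \eqref{eq:second} gives
$\E[\Delta_xu_h(x,\eta)]=\frac12\E[\Delta^2_{x,x}h(\eta)]\geq s(x)/16$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:1}]
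Let $h\in\lip$. The function $u_h$ is bounded, so \eqref{eq:stein},
\eqref{eq:palm} and the independence of $X$ and $\xi$ imply
\begin{equation}\label{eq:identity}
 \E[h(\xi)]-\E[h(\eta)]=\Lambda\,\E\big[u_h(X,\xi^*)-u_h(X,\xi)\big]+\E\int u_h(x,\xi)\,Q(dx).
\end{equation}
By Lemma~\ref{lem:stein}, the last integral is at most $\|Q\|_\rho$ in absolute
value. To bound the other term, pass from $\xi$ to $\xi^*$ by deleting and adding
one point at a time, and use \eqref{eq:factor} at each step.
\end{proof}

\begin{remark}\label{rem:sharp}
\rm Fix $x\in\X$, and let $N_\varepsilon$ denote a Poisson variable with mean
$\varepsilon$, independent of $\eta$. Compare
$\xi^{\varepsilon}=\eta+2N_{\varepsilon/2}\delta_x$ with the Poisson process
$\eta^{\varepsilon}=\eta+N_\varepsilon\delta_x$, which has the same intensity. A
Palm coupling is obtained by taking $X=x$ and adding one point at $x$ with
probability $\varepsilon/(\Lambda+\varepsilon)$, and otherwise drawing $X$ from
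$\lambda/\Lambda$ and changing nothing. For this coupling, the bound
\eqref{eq:main} is at most $47\varepsilon s_\lambda(x)$. For $h$ as in
\eqref{eq:lower}, expanding in $\varepsilon$ gives
\[
 \E[h(\xi^{\varepsilon})]-\E[h(\eta^{\varepsilon})]
 =\frac\varepsilon2\E[\Delta^2_{x,x}h(\eta)]+O(\varepsilon^2)
 \geq\frac{\varepsilon s_\lambda(x)}{16}+O(\varepsilon^2).
\]
Passing in this way between Stein factors and extremal examples follows an idea
of R\"ollin \cite{Rollin}.
\end{remark}

For monotone couplings, only two moments are needed.

\begin{corollary}\label{cor:monotone}
Suppose that \eqref{eq:palm} holds with $Q=0$, and that either $\xi^*\geq\xi$
almost surely or $\xi^*\leq\xi$ almost surely. Then
\[
 d_\rho(\xi,\eta)\leq47\,\big|\Var\big(\xi(\sqrt s)\big)-\lambda(s)\big| .
\]
\end{corollary}

\begin{proof}
By monotone convergence, \eqref{eq:palm} extends to $u(x,\omega)=f(x)\omega(f)$
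for bounded measurable $f\geq0$. This gives
\begin{equation}\label{eq:var}
 \Var(\xi(f))-\lambda(f^2)=\Lambda\,\E\big[f(X)\,(\xi^*-\xi)(f)\big].
\end{equation}
Take $f=\sqrt s$ and compare with \eqref{eq:main}.
\end{proof}

For the next proof, recall the contraction principle: if $V_1,\dots,V_n$ are
independent symmetric random signed measures and $|c_k|\leq1$, then
$\E\|\sum_kc_kV_k\|_\rho\leq\E\|\sum_kV_k\|_\rho$. Indeed, the left-hand side is
convex in $(c_k)$ and equals the right-hand side on $\{-1,1\}^n$.

\begin{proof}[Proof of Theorem~\ref{theo:3}]
Put $I_k=\I\{Y_k\neq\partial\}$ and $\pi_k=p_k/(1-p_k)\in[p_k,2p_k]$. Let
$\lambda_k$ be the intensity measure of $\delta_{Y_k}$, and use primes for the
variables that define $\xi'$.

\emph{Upper bound.} By independence,
\[
 \E\int u(x,\xi-\delta_x)\,\xi(dx)=\sum_k\int\E[u(x,\xi-\delta_{Y_k})]\,\lambda_k(dx)
 =\sum_k\int\E\Big[\frac{1-I_k}{1-p_k}u(x,\xi)\Big]\lambda_k(dx).
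\]
Hence \eqref{eq:palm} holds with $\xi^*=\xi$ and
\[
 Q=\sum_k\frac{p_k-I_k}{1-p_k}\lambda_k
 =-\E\Big[\sum_k\pi_k(\delta_{Y_k}-\delta_{Y_k'})\,\Big|\,I_1,\dots,I_n\Big].
\]
Jensen's inequality and the contraction principle give
$\E\|Q\|_\rho\leq M\max_k\pi_k$, and Theorem~\ref{theo:1} applies.

\emph{Lower bound.} For $\omega=\sum_i\delta_{z_i}$, let
$F(\omega)=\E\|\sum_i\epsilon_i\delta_{z_i}\|_\rho$, where the $\epsilon_i$ are
independent uniform signs. For fixed $\omega'$, the functions
$\omega\mapsto F(\omega+\omega')$ and $\omega\mapsto\|\omega-\omega'\|_\rho$
belong to $\lip$. If $\eta'$ is an independent copy of $\eta$, the marking theorem
shows that $\E[F(\eta+\eta')]=\E\|\eta-\eta'\|_\rho$. Replacing $\eta$ by $\xi$
and then $\eta'$ by $\xi'$ on both sides, we find
\begin{equation}\label{eq:sym}
 \E[F(\xi+\xi')]-M\leq4d_\rho(\xi,\eta).
\end{equation}
Let $S_k=I_k-I_k'$, and let $T_k$ be a sum of $I_k+I'_k$ independent signs, so
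that
\[
 M=\E\Big\|\sum_kS_k\delta_{x_k}\Big\|_\rho,\qquad
 \E[F(\xi+\xi')]=\E\Big\|\sum_kT_k\delta_{x_k}\Big\|_\rho .
\]
Both $S_k$ and $T_k$ take each of the values $\pm1$ with probability
$q_k=p_k(1-p_k)$. In addition, $T_k$ takes each of the values $\pm2$ with
probability $p_k^2/4$. All remaining mass is at $0$.

We now couple these two laws differently, independently over $k$. If
$S_k=\pm1$, let $T_k=2S_k$ with probability $\pi_k/4$ and $T_k=S_k$ otherwise. If
$S_k=0$, let $T_k$ take each of the values $\pm1$ with probability
$p_k^2/(4(1-2q_k))$, and let it be $0$ otherwise. Since $q_k\pi_k=p_k^2$, the law
of $T_k$ is the required one, and $\E[T_k\mid S_1,\dots,S_n]=(1+\pi_k/4)S_k$.
Jensen's inequality and the contraction principle yield
\[
 \E[F(\xi+\xi')]\geq\E\Big\|\sum_k\Big(1+\frac{\pi_k}4\Big)S_k\delta_{x_k}\Big\|_\rho
 \geq\Big(1+\frac14\min_k\pi_k\Big)M .
\]
Inserting this in \eqref{eq:sym} finishes the proof.
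\end{proof}

\begin{remark}\label{rem:grid}
\rm Let the $x_k$ be the centres of $n$ congruent cubes that partition $[0,1]^D$,
and let $p_k=p$ and $\Lambda=np\geq2$. Write $M_0$ for the expected matching cost
of two independent homogeneous Poisson processes on the cube with total intensity
$\Lambda$. By the classical matching estimates \cite{AKT,Dudley69}, $M_0$ has
order $\sqrt\Lambda$, $\sqrt{\Lambda\log\Lambda}$ and $\Lambda^{1-1/D}$ for $D=1$,
$D=2$ and $D\geq3$. Moving all points to the grid and using the upper bound of
Theorem~\ref{theo:3}, we get $|M-M_0|\leq4pM+p^{1/D}\Lambda^{1-1/D}$. Thus $M$ and
$M_0$ have the same order once $p$ is below a constant depending on $D$, and
\eqref{eq:grid} follows.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{theo:4}]
For disjoint sets, $\sum_i|\xi(A_i)-\zeta(A_i)|\leq|\xi-\zeta|(\X)$. So $d_\pi$ is
at most the cost of any coupling.

The converse statement depends only on the Borel structure of $\X$. We may
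therefore assume that $\X$ is a Borel subset of the Cantor space
$C=\{0,1\}^{\mathbb N}$, and view $\xi$ and $\zeta$ as processes on $C$. Let
$\mathcal A_m$ be the partition of $C$ according to the first $m$ coordinates, and
put
\[
 c_m(\omega,\omega')=\sum_{A\in\mathcal A_m}|\omega(A)-\omega'(A)| .
\]
The cells are open and closed, so $c_m$ is continuous for the weak topology.
Moreover, $c_m(\omega,\omega')$ increases to $|\omega-\omega'|(C)$ as $m\to\infty$.

Take an optimal coupling of the count vectors of $\xi$ and $\zeta$ on
$\mathcal A_n$, and extend it to a coupling $\Gamma_n$ of the processes by means
of regular conditional distributions. Then
\[
 \int c_m\,d\Gamma_n\leq\int c_n\,d\Gamma_n\leq d_\pi(\xi,\zeta),\qquad m\leq n.
\]
The $\Gamma_n$ have fixed marginals on a Polish space, so a subsequence converges
weakly to a coupling $\Gamma$. Since $c_m$ is continuous and nonnegative,
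$\int c_m\,d\Gamma\leq d_\pi(\xi,\zeta)$ for every $m$. Monotone convergence proves
the first assertion. The second one follows from
\[
 \sup_A|\omega(A)-\omega'(A)|\leq|\omega-\omega'|(\X)\leq2\sup_A|\omega(A)-\omega'(A)|.\qedhere
\]
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Sums of $m$-dependent Bernoulli random vectors}\label{sec:dep}

Let $Y_1,\dots,Y_n$ be random elements of $\bX$ and $\xi=\sum_k\delta_{Y_k}$. If
$\X$ is finite, $\xi$ is a sum of Bernoulli random vectors. Suppose that there
are index sets $N_k\ni k$ such that $Y_k$ is independent of
$(Y_l)_{l\notin N_k}$. For an $m$-dependent sequence, take
$N_k=\{l:|l-k|\leq m\}$.

\begin{theorem}\label{theo:dep}
Let $\lambda$ be the intensity measure of $\xi$, and put $W_k=\sqrt{s(Y_k)}$. Then
\[
 d_\rho(\xi,\eta)\leq47\sum_{k=1}^n\bigg(\sum_{l\in N_k}\E[W_k]\E[W_l]
 +\sum_{l\in N_k\setminus\{k\}}\E[W_kW_l]\bigg).
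\]
\end{theorem}

With $\I\{Y_k\neq\partial\}$ in place of $W_k$, the sum is the quantity $b_1+b_2$
of Arratia, Goldstein and Gordon \cite{AGG}. For uniform intensity on the cube,
we thus obtain the bound $47\gamma_D(\Lambda)(b_1+b_2)$. The setting of
\cite[Section 3.1]{PT} is $\X=\{1,\dots,d\}$ with $\kappa\equiv1$ and distance $2$
between distinct points. There $d_\rho=d_W$ and
$s(j)=(1\vee\lambda(\{j\}))^{-1/2}$.

\begin{proof}[Proof of Theorem~\ref{theo:dep}]
Let $\tau$ be independent of $Y=(Y_1,\dots,Y_n)$, with
$\P(\tau=k)=\P(Y_k\neq\partial)/\Lambda$. Given $Y$ and $\tau=k$, put $Y_l^*=Y_l$
for $l\notin N_k$. Draw $(Y_l^*)_{l\in N_k}$ from the conditional law of
$(Y_l)_{l\in N_k}$ given these outside variables and the event
$\{Y_k\neq\partial\}$.

The independence assumption has two consequences. First, given $\tau=k$, the
vector $Y^*$ has the law of $Y$ conditioned on $Y_k\neq\partial$. Second, given
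$\tau=k$, the point $Y^*_k$ is independent of $Y$. Hence $X=Y^*_\tau$ is
independent of $\xi$ with law $\lambda/\Lambda$, and
$\xi^*=\sum_{l\neq\tau}\delta_{Y_l^*}$ satisfies \eqref{eq:palm} with $Q=0$. Now
insert
\[
 |\xi^*-\xi|\leq\sum_{l\in N_\tau}\delta_{Y_l}+\sum_{l\in N_\tau\setminus\{\tau\}}\delta_{Y_l^*}
\]
in \eqref{eq:main}. The two sums give the two terms of the bound.
\end{proof}

\subsection{Stationary point processes}\label{sec:stat}

In dimension at least three, the integral \eqref{eq:s} converges at infinity.
Discrepancies can then be removed by moving points alone, at a cost per unit
volume that does not grow with the window. Let $W\subset\R^D$ be bounded and
open, and identify $W^c$ with $\partial$. That is, with distances taken in the
maximum norm, put
\[
 \kappa(x)=\operatorname{dist}(x,W^c),\qquad\rho(x,y)=\min\{|x-y|,\kappa(x)+\kappa(y)\}.
\]
Points can now enter or leave only through the boundary of $W$.

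\begin{theorem}
Let $D\geq3$. Let $\zeta$ be a stationary point process on $\R^D$ with intensity
one, coupled in any way with its reduced Palm version $\zeta^!$ at the origin. If
$\eta$ is a Poisson process on $W$ with intensity one, then
\[
 d_\rho(\zeta|_W,\eta)\leq71\,\mathrm{vol}(W)\;\E|\zeta^!-\zeta|(\R^D).
\]
\end{theorem}

\begin{proof}
Let $X$ be uniform on $W$ and independent of $(\zeta,\zeta^!)$. Let $\xi$ and
$\xi^*$ be the restrictions to $W$ of the translates of $\zeta$ and $\zeta^!$ by
$X$. By stationarity, $\xi$ is independent of $X$ and distributed as $\zeta|_W$.
Equation \eqref{eq:palm} with $Q=0$ is the defining property of $\zeta^!$. Since
\[
 s(x)\leq\int_0^\infty\frac{dr}{\sqrt{1\vee(2r)^D}}=\frac D{2(D-2)}\leq\frac32,
\]
Theorem~\ref{theo:1} gives the claim.
\end{proof}

\subsection{Point processes of Poisson $U$-statistic structure}\label{sec:U}

Let $\Pi$ be a Poisson process with finite intensity measure $\mu$ on a
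measurable space $\mathbb Y$. Let $g:G\to\X$ be a symmetric measurable map on a
symmetric set $G\subset\mathbb Y^k$ with $\mu^k(G)>0$. Consider
\[
 \xi=\xi[\Pi]=\frac1{k!}\sum_{\mathbf y\in\Pi^k_{\neq}\cap G}\delta_{g(\mathbf y)},
\]
where $\Pi^k_{\neq}$ is the collection of $k$-tuples of distinct points of $\Pi$,
and let $\lambda$ be the intensity measure of $\xi$.

\begin{theorem}\label{theo:U}
In this setting,
\[
 d_\rho(\xi,\eta)\leq47\big(\Var(\xi(\sqrt s))-\lambda(s)\big)
 \leq47\,\sup_xs(x)\,\big(\Var(\xi(\X))-\Lambda\big).
\]
\end{theorem}

The corresponding bounds in $d_{KR}$ and $d_\pi$ are constant multiples of
$\Var(\xi(\X))-\Lambda$; see \cite[Theorem 3.1]{DST} and \cite[Section 3.3]{PT}.

\begin{proof}[Proof of Theorem~\ref{theo:U}]
We use the coupling of \cite{DST,PT}. Let $(Z_1,\dots,Z_k)$ be independent of
$\Pi$, with law proportional to $\mu^k$ on $G$, and put
\begin{equation}\label{eq:Ucoupling}
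 X=g(Z_1,\dots,Z_k),\qquad\xi^*=\xi[\Pi+\delta_{Z_1}+\dots+\delta_{Z_k}]-\delta_X .
\end{equation}
The multivariate Mecke formula gives \eqref{eq:palm} with $Q=0$, and
$\xi^*\geq\xi$. Corollary~\ref{cor:monotone} yields the first inequality, and
\eqref{eq:var} yields the second.
\end{proof}

We conclude with a standard example in which this bound has the right order. Let
$\X$ be the torus $(\R/\Z)^D$ with the maximum distance and $\kappa\equiv1$, and
let $\Pi$ be a homogeneous Poisson process on $\X$ with intensity $n$. Join two
points of $\Pi$ if their distance is at most $\theta<1/4$, and let $\xi$ be the
process of edge midpoints. The mean degree is $\varepsilon=n(2\theta)^D$, and
$\lambda$ is uniform with $\Lambda=n\varepsilon/2$.

\begin{theorem}\label{theo:gilbert}
If $\Lambda\geq1$ and $\varepsilon\leq8^{-D/2}$, then
\[
 \frac{4^{-D}}{600}\,\varepsilon\,\Lambda^{1-1/(D\vee2)}\leq d_\rho(\xi,\eta)
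 \leq94\,\varepsilon\,\Lambda\,\gamma_D(\Lambda).
\]
\end{theorem}

By \eqref{eq:gamma}, the two sides have the same order for $D\neq2$. The bound in
$d_\pi$ has order $\varepsilon\Lambda$.

\begin{proof}[Proof of Theorem~\ref{theo:gilbert}]
In the coupling \eqref{eq:Ucoupling}, $\xi^*-\xi$ consists of the midpoints of the
edges between $\{Z_1,Z_2\}$ and $\Pi$. Given $(Z_1,Z_2)$, their expected number
is $2\varepsilon$. As $s\leq\gamma_D(\Lambda)$, the upper bound follows from
Theorem~\ref{theo:1}.

For the lower bound, let $L$ be an integer with $1\leq L\leq2\Lambda^{1/D}$, and
put
\[
 r=1/(4L),\qquad\ell=\Lambda L^{-D},\qquad\sigma=r\sqrt{1\vee\ell}.
\]
From $\Lambda(2\theta)^D=\varepsilon^2/2\leq8^{-D}$ we get $\theta\leq r/2$. Divide
the torus into $L^D$ cubes of side $4r$ with centres $z_i$, and define
$\psi_i(z)=\min\{r,(2r-\rho(z,z_i))_+\}$. Distinct centres are at distance at
least $4r$, so $\sum_i|\psi_i(z)-\psi_i(z')|\leq\rho(z,z')$ on $\bX$. The mean
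$m=\lambda(\psi_i)\leq r\ell$ does not depend on $i$. Let $\phi$ be a convex
function whose derivative increases linearly from $-1$ to $1$ on
$[m-12\sigma,m+12\sigma]$ and is constant on either side. Then
\[
 h(\omega)=\sum_i\phi(\omega(\psi_i))
\]
belongs to $\lip$, and $\Delta^2_{x,y}h\geq0$ everywhere. By \eqref{eq:second},
the variable $V=u_h(X,\xi^*)-u_h(X,\xi)$ is nonnegative. By \eqref{eq:identity},
$d_\rho(\xi,\eta)\geq\Lambda\,\E[V]$.

With probability $4^{-D}$, we have $X\in B(z_i,r/2)$ for some $i$. Fix such
$(Z_1,Z_2)$ and $i$. Let $A$ be the event that $\Pi$ has exactly one point $z$ in
$B(Z_1,\theta)$, so that $\P(A)=\varepsilon e^{-\varepsilon}$. On $A$, the midpoint
$y$ of $Z_1$ and $z$ belongs to $\xi^*-\xi$ and lies within distance $\theta$ of
$X$. Hence $\psi_i(X)=\psi_i(y)=r$. Adding $y$ to $\xi$ first and using
\eqref{eq:second}, we obtain, with $\xi_t=t\circ\xi+\eta_{1-t}$,
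\begin{equation}\label{eq:V}
 \E[V\mid A]\geq\frac{r^2}{12\sigma}\int_0^1t\;\P\big(|\xi_t(\psi_i)-m|\leq10\sigma\,\big|\,A\big)\,dt .
\end{equation}

To bound this probability, realize $\Pi$ given $A$ by taking an unconditioned
copy $\tilde\Pi$ and replacing its points in $B(Z_1,\theta)$ by one uniform point.
On average, this changes at most $\varepsilon^2+\varepsilon\leq1$ edges. By
\eqref{eq:var},
\[
 \Var\big(\xi[\tilde\Pi](\psi_i)\big)\leq r^2\ell(1+2\varepsilon)\leq2\sigma^2 .
\]
Therefore $\E[\,|\xi(\psi_i)-m|\mid A]\leq(\sqrt2+1)\sigma$ and
$\E[\xi(\psi_i)\mid A]\leq r(\ell+1)$. Given $\xi$, the variable $\xi_t(\psi_i)$
has mean $t\xi(\psi_i)+(1-t)m$ and variance at most $r\xi(\psi_i)/4+r^2\ell$. The
expectation of this variance given $A$ is at most $2\sigma^2$. It follows that
$\E[\,|\xi_t(\psi_i)-m|\mid A]\leq5\sigma$. By Markov's inequality, the
probability in \eqref{eq:V} is at least $1/2$. Altogether,
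\[
 d_\rho(\xi,\eta)\geq\frac{4^{-D}e^{-\varepsilon}}{48}\,\varepsilon\Lambda\,\frac r{\sqrt{1\vee\ell}} .
\]
The last fraction equals $\Lambda^{-1/2}/4$ for $L=1$, and it is at least
$\Lambda^{-1/D}/8$ for $L=\lceil\Lambda^{1/D}\rceil$. Since
$384e^{\varepsilon}\leq600$, the lower bound follows.
\end{proof}

\end{document}
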